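\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{fact}[clm]{Fact}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\hF}{\widehat F}

\begin{document}

\title{The optimal bound for locally large distance 2 Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a non-separating curve in a genus $g$ Heegaard surface $S$ of a closed orientable 3-manifold $M$. Qiu and Zou proved that if the splitting has distance two and the disks on the two sides of $S-\gamma$ are at distance at least $11$ in the curve complex of $S-\gamma$, then $M$ is hyperbolic or is the union of a hyperbolic manifold and a small Seifert manifold along an incompressible torus.

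We find the best constant in this theorem for every genus. It is $5$ for $g\geq 3$ and $7$ for $g=2$. Under the same bounds we give a necessary and sufficient condition for $M$ to be hyperbolic.
\end{abstract}

\maketitle

{\bf Keywords}: Hyperbolic 3-Manifold, Heegaard Distance, Curve Complex, Essential Annulus.

\section{Introduction}

The position of the compressing disks of a Heegaard surface says a great deal about the ambient manifold. Haken \cite{Ha} showed that every Heegaard splitting of a reducible 3-manifold is reducible, and Casson and Gordon \cite{CG} obtained incompressible surfaces from splittings which are weakly reducible but irreducible. Hempel \cite{He} measured this position by the distance between the two disk sets in the curve complex. He proved that splittings of toroidal manifolds and of Seifert manifolds have distance at most two; see also \cite{Hr,Tho}. By Geometrization \cite{Thu,Pe}, a closed orientable manifold with a splitting of distance at least three is therefore hyperbolic.

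In distance two, hyperbolic, Seifert and toroidal manifolds all occur. To tell them apart, Qiu and Zou \cite{QZ}, building on \cite{QZG}, measured distance in the complement of a curve. Let $M=V\cup_S W$ be a Heegaard splitting of genus $g\geq2$ of a closed orientable 3-manifold. Call a non-separating simple closed curve $\gamma\subset S$ \emph{admissible} if it bounds no disk in $V$ or $W$, but is disjoint from an essential disk in each of them. Let $\D_V$ and $\D_W$ be the sets of vertices of the curve complex $\mathcal C(S-\gamma)$ which bound disks in $V$ and in $W$, and put
\[d_\gamma=d_{\mathcal C(S-\gamma)}(\D_V,\D_W).\]
A distance two splitting is \emph{locally large} in the sense of \cite{QZ} if $d_\gamma\geq 11$ for some admissible $\gamma$. The main theorem of \cite{QZ} says that $M$ is then \emph{almost hyperbolic}: it is hyperbolic, or it is an amalgamation of a hyperbolic manifold and a small Seifert manifold along an incompressible torus.

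Large subsurface distances have also been used to control other Heegaard splittings \cite{JMM} and mapping class groups \cite{ZQ}. Feller, Sisto and Viaggi \cite{FSV} derived hyperbolicity and length estimates from them when both handlebodies are pared acylindrical relative to $\gamma$, a condition which excludes admissible curves. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} bounded the bridge distance of knots with exceptional surgeries. We know of no improvement of the bound $11$.

\begin{ques}
What is the least value of $d_\gamma$ that forces $M$ to be almost hyperbolic?
\end{ques}

We answer this question in every genus. Our main result is the following.

\begin{thm}\label{thm1}
Let $\gamma$ be an admissible curve for a genus $g$ Heegaard splitting $M=V\cup_SW$. Suppose that
\begin{equation}\label{hyp}
g\geq3\ \text{ and }\ d_\gamma\geq5,\qquad\text{or}\qquad g=2\ \text{ and }\ d_\gamma\geq7 .
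\end{equation}
Then the splitting has distance two. Either $M$ is hyperbolic, or $M$ contains a unique incompressible torus up to isotopy, and this torus cuts $M$ into a hyperbolic manifold and a Seifert manifold over the disk with two exceptional fibers.
\end{thm}

\begin{cor}
If $M$ is a Seifert manifold, a solvmanifold or a graph manifold, then every admissible curve has $d_\gamma\leq4$ when $g\geq3$, and $d_\gamma\leq6$ when $g=2$.
\end{cor}

Neither bound in Theorem \ref{thm1} can be lowered, in any genus.

\begin{thm}\label{thm2}
For every $g\geq2$ there is a genus $g$, distance two Heegaard splitting of a manifold which is not almost hyperbolic, with an admissible curve $\gamma$ such that $d_\gamma=4$ if $g\geq3$ and $d_\gamma=6$ if $g=2$.
\end{thm}

Say that $\gamma$ is \emph{cabled} in $V$ if two parallel copies of $\gamma$ bound an essential annulus in $V$. The hyperbolicity criterion of \cite{QZ}, which is phrased there in terms of domains and co-cores, holds in the following form on the whole range \eqref{hyp}.

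\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, $M$ is non-hyperbolic if and only if $\gamma$ is cabled in both $V$ and $W$.
\end{thm}

The proof in \cite{QZ} uses a lemma of Masur and Schleimer \cite{MS} to show that every geodesic realizing the Heegaard distance passes through $\gamma$. We work directly with the arcs in which an essential torus meets $S-\gamma$. The main step, Proposition \ref{pro:majority}, shows that for $g\geq3$ either these arcs carry a curve within distance one of $\D_V$, or more than half of their projections lie within distance two of $\D_V$. Two majorities must overlap, and this gives $d_\gamma\le 4$ unless the torus is of a standard form.

Bounding distance by boundary compressions goes back to Hartshorn \cite{Hr}, and comparing their number with the number of arcs is in the spirit of \cite{BCJTT}. The overall plan, including the use of \cite{MoS} for Seifert manifolds and the treatment of tori meeting $S$ in copies of $\gamma$, is that of Qiu and Zou.

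Section \ref{sec2} contains lemmas on arcs and disks. The examples for Theorem \ref{thm2} are constructed in Section \ref{sec3}. We study essential annuli in Section \ref{sec4}, and prove the theorems in Sections \ref{sec5} and \ref{sec6}.

\section{Some preliminary lemmas}\label{sec2}

We regard $F=S-\gamma$ as a closed surface $\hF$ of genus $g-1$ with two punctures $p$ and $q$, one for each side of $\gamma$. A \emph{curve of $F$} is a vertex of $\mathcal C(F)$, and $d$ is the distance in $\mathcal C(F)$. An \emph{arc} is an essential embedded arc of $F$ with its ends at the punctures. It is a \emph{seam} if it joins $p$ to $q$, and a \emph{loop} otherwise. Two curves or arcs \emph{miss} each other if they are disjoint up to isotopy, and a disk misses whatever its boundary misses.

A multicurve $\Gamma\subset S$ is \emph{tight} if it meets $\gamma$ minimally. It then has $|\Gamma\cap\gamma|$ arcs in $F$, and each end of each arc has a \emph{position} on $\gamma$. Any further curve can be put in minimal position with both $\Gamma$ and $\gamma$ without moving them \cite{FM}. The arcs of a surface with tight boundary are the arcs of its boundary.

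A family of disjoint arcs is \emph{balanced} if it has loops at both punctures or at neither. The arcs of a tight multicurve are balanced, since they have as many ends at $p$ as at $q$. Every loop in this paper belongs to some balanced family.

The \emph{regions} of $k\geq1$ disjoint arcs are the components of their complement in $F$. They are $\pi_1$-injective, and their Euler characteristics add up to $2-2g+k$. Suppose that the arcs include a seam or belong to a balanced family. Then no region is a once-punctured disk: if there were one around $q$, all the arcs would be loops at $p$, and the region would contain a loop at $q$. Hence every region other than a disk contains a curve of $F$.

For a seam $\delta$, let $\pi(\delta)$ be the boundary of a regular neighborhood of $\delta$ in $\hF$. For a loop $\delta$, let $\pi(\delta)$ be the pair of \emph{pushoffs} of $\delta$ from its puncture. These are curves of $F$, and a curve missing $\delta$ misses them. For a tight multicurve $\Gamma$, let $\pi(\Gamma)$ consist of all these curves for the arcs of $\Gamma$, together with the components of $\Gamma$ that are curves of $F$. We shall often use two observations.

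\begin{itemize}
\item If an arc is disjoint from a loop $\ep$ and has at most one end at the puncture of $\ep$, then it misses a pushoff of $\ep$.
\item Two disjoint non-parallel seams form an essential circle in $\hF$. Pushing it off $p$ and off $q$, each to either side, gives four curves of $F$, the \emph{cycles} of the two seams. An arc disjoint from both seams misses one of the cycles, unless it is a loop with its ends on opposite sides of the circle.
\end{itemize}

For disjoint or equal arcs $\delta,\delta'$, let $Y(\delta,\delta')$ be a regular neighborhood of $\delta\cup\delta'$ in $\hF$, together with all regions of $\delta\cup\delta'$ that are disks or annuli. A family of arcs \emph{carries} a curve $y$ of $F$ if $y$ lies in $Y(\delta,\delta')$ for some members $\delta,\delta'$. A tight multicurve carries $y$ if its arcs do, or if $y$ is one of its components.

\begin{lem}\label{lem:arcs}
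(1) Let $\delta,\delta'$ be disjoint arcs which include a seam or belong to a balanced family. Then $\pi(\delta)\cup\pi(\delta')$ has diameter at most $2$. So does $\pi(\Gamma)$ for a tight multicurve $\Gamma$.

(2) If $g\geq3$, two curves carried by the same balanced family, or by the same tight multicurve, are at distance at most $2$.
\end{lem}

\begin{proof}
(1) Since $4-2g\leq0$, some region of $\delta\cup\delta'$ contains a curve of $F$.

(2) Let the curves lie in $Y=Y(\delta,\delta')$ and $Y'=Y(\eta,\eta')$, and consider the regions of these $k\leq4$ arcs. A region with $\chi<0$ contains a curve missing $Y\cup Y'$. If there is no such region, then $k=4$ and all regions are annuli, because $2-2g+k\leq0$. As $F$ is connected, some region $R$ is adjacent to both $\delta\cup\delta'$ and $\eta\cup\eta'$. The region of $\delta\cup\delta'$ containing $R$ is a union of annuli and at least one arc, so it has $\chi<0$. The same holds for $\eta\cup\eta'$. Thus the core of $R$ misses $Y\cup Y'$.

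Finally, a component of the multicurve lying in $F$ either misses $Y'$ or lies in it.
\end{proof}

For the rest of this section $V$ is a handlebody bounded by $S$, in which $\gamma$ bounds no disk and $\D_V\neq\emptyset$. We use the following terms.

\begin{itemize}
\item An essential disk is \emph{small} if it meets $\gamma$ at most once.
\item A curve $y$ of $F$ is \emph{near} if $d(y,\D_V)\leq1$.
\item An arc is \emph{free} if it misses a curve of $\D_V$.
\item For an arc $\delta$, the number $\rho(\delta)\in\{0,\frac12,1\}$ is the proportion of curves $x\in\pi(\delta)$ with $d(x,\D_V)\geq3$.
\end{itemize}

If a small disk $\Delta$ misses $\gamma$, then $\partial\Delta\in\D_V$. Otherwise its only arc is a seam $\alpha$, and $\pi(\alpha)\in\D_V$.

\begin{lem}\label{lem:rho}
(1) A curve of $F$ missing a small disk is near. An arc $\delta$ missing a small disk has $\rho(\delta)=0$.

(2) If an arc $\delta$ misses a free loop $\ep$ and has at most one end at the puncture of $\ep$, then $\rho(\delta)=0$.

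(3) If a loop $\delta$ misses a free seam, then $\rho(\delta)\leq\frac12$.

(4) Let $D$ be an essential disk with exactly two arcs which misses a curve of $\D_V$. If an arc $\delta$ misses $D$, then $\rho(\delta)=0$.
\end{lem}

\begin{proof}
Part (1) follows from the remark above and Lemma \ref{lem:arcs}(1). If $\ep$ is free, all curves of $\pi(\ep)$ are near. In (2), $\delta$ misses one of them. In (3), one pushoff of $\delta$ misses the seam, and hence its projection.

In (4), if the arcs of $D$ are loops, there is one at each puncture, and (2) applies. If they are parallel seams $\beta$, then $\partial D$ is non-separating in the one-holed torus bounded by $\pi(\beta)$. So $\pi(\beta)\in\D_V$, and Lemma \ref{lem:arcs}(1) applies. If they are non-parallel seams, all their cycles are near. Either $\delta$ misses a cycle, or $\delta$ is a loop each of whose pushoffs misses one of the two free seams.
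\end{proof}

The next lemma is classical; compare \cite{St}.

\begin{lem}\label{lem:factor}
Let $\Gamma\subset S$ be a graph containing $\gamma$. Suppose that the fundamental group of each component of $\Gamma$ maps into a conjugate of one proper free factor of $\pi_1(V)$. Then $\Gamma$ is disjoint from a curve of $\D_V$.
\end{lem}

\begin{proof}
There is a homotopy equivalence $f$ from $V$ to a wedge of circles such that $f(\Gamma)$ avoids a point $z$ in the interior of one circle. Make $f$ transverse to $z$. Each curve of $f^{-1}(z)\cap S$ is disjoint from $\Gamma$ and null-homotopic in $V$. One of them is essential in $S$, since $\pi_1(S)\to\pi_1(V)$ is onto. Apply Dehn's lemma.
\end{proof}

Suppose that $g\geq3$ and that a disk $\Delta$ meets $\gamma$ once. Let $H$ be $V$ cut along $\Delta$. Then $\pi_1(V)=\langle\gamma\rangle*\pi_1(H)$, and an orientation of $\gamma$ orders the points of $\gamma-\partial\Delta$ linearly. Call a closed curve in $H$ \emph{separable} if it lies in a proper free factor of $\pi_1(H)$. Since $H$ has genus at least two, a closed curve crossing an essential disk of $H$ at most once is separable.

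Let $\delta$ be an arc of a tight multicurve disjoint from $\Delta$, with ends at $x$ and $x'$, and put $\ell_\delta=\delta\cup[x,x']\subset H$. Lemma \ref{lem:factor}, applied to $\gamma\cup\delta$, gives
\begin{equation}\label{free}
\ell_\delta\text{ is separable}\ \Longrightarrow\ \delta\text{ is free}.
\end{equation}
Call an arc of an essential disk $D$ of $H$ \emph{short} if its ends are consecutive among the points of $\partial D\cap\gamma$. For such an arc, $\ell_\delta$ can be pushed to cross $D$ at most once. So \emph{short arcs are free}.

\begin{lem}\label{lem:compress}
Let $P\subset V$ be an essential annulus or a disjoint union of essential disks. Suppose that $\partial P$ is tight and misses no small disk. Then $P$ can be boundary compressed along an arc in $F$ so that every disk produced is essential and is not isotopic to a small disk.
\end{lem}

\begin{proof}
Choose a disk $\Delta$ with $\partial\Delta\in\D_V$ meeting $P$ in as few components as possible. These are arcs. An outermost arc $\kappa$ cuts a disk $E$ from $\Delta$, and we compress along $E$. If $\kappa$ is a spanning arc of an annulus, the resulting disk is essential because the annulus is.

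Otherwise each disk produced has the form $E\cup E'$, where $\kappa$ cuts $E'$ from $P$. Suppose that $E\cup E'$ is inessential. Then the rest of the compressed surface is isotopic to $P$, so $E'$ is disjoint from $\gamma$ by tightness. Hence $E\cup E'$ cuts off a ball disjoint from $\gamma$. An isotopy across this ball reduces $|P\cap\Delta|$, a contradiction.

Since $P$ is two-sided, the compressed surface can be pushed off $P$. So no disk produced is isotopic to a small disk.
\end{proof}

The following lemma refines the estimate for compressible holes in \cite[Section 11]{MS}.

\begin{lem}\label{lem:disk}
Let $D$ be an essential disk with tight boundary and more than $k$ arcs, at most $k$ of which are marked.

(1) If $k=1$, there is an essential disk $D'$ with tight boundary and at least two arcs, which misses a small disk, and all but at most one of whose arcs are unmarked arcs of $D$.

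(2) If $k=2$, some unmarked arc misses an essential disk meeting $\gamma$ at most twice.

(3) If $k=1$ and $g\geq3$, the unmarked arcs carry a near curve.
\end{lem}

\begin{proof}
We prove (1) and (2) by induction on the number of arcs. Both are clear if $D$ misses a small disk. Otherwise Lemma \ref{lem:compress} splits $D$ into two disks, each meeting $\gamma$ in fewer points. Mark the newly formed arc of each. There are at most $k+2$ marked arcs in all, so one of the disks, $D_1$, has at most $k$.

Now tighten $\partial D_1$. An inessential arc is marked. Removing it merges it with its neighbors into one arc, which we mark, and does not change the other arcs. So $D_1$ still has at most $k$ marked arcs, and it has at least two arcs. If $k=2$ and it has exactly two, then (2) holds because $D_1$ misses $D$. In all other cases apply the induction hypothesis to $D_1$.

For (3), take $D'$ from (1), with $m\geq2$ arcs, missing a small disk $\Delta$. We are done if one of its unmarked arcs is free. So assume that $\Delta$ has a seam $\alpha$. If the unmarked arcs include a loop or two non-parallel seams, then a pushoff or a cycle misses $\alpha$ and is near. Otherwise they are all parallel to one seam $\beta$. We show that $\beta$ is free. This is clear if $\beta$ is parallel to $\alpha$, so assume that it is not.

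By balance all arcs of $D'$ are seams, so $\partial D'$ has algebraic intersection $\pm m$ with $\gamma$. Hence $D'$ is non-separating and not parallel to $\Delta$, and so it is essential in $H$. Let $x_1<\dots<x_m$ be the points of $\partial D'\cap\gamma$. For some fixed $s$, the arcs parallel to $\beta$ join $x_i$ to $x_{i+s}$, where $i$ runs over at least $m-1$ consecutive integers. As $\partial D'$ is connected, $s\neq0$. So $s=\pm1$ and $\beta$ is short.
\end{proof}

\begin{cor}\label{cor:disk}
For every essential disk $D$ with tight boundary, $d(\pi(\partial D),\D_V)\leq2$. If $g\geq3$, then $\partial D$ carries a near curve.
\end{cor}

\begin{proof}
This is clear if $D$ is small. Otherwise use Lemmas \ref{lem:disk} and \ref{lem:rho}(1).
\end{proof}

\section{Toroidal manifolds with distance 2 Heegaard splittings}\label{sec3}

Let $Z\subset F$ be an essential annulus, or an essential subsurface supporting a pseudo-Anosov map. A curve \emph{cuts} $Z$ if it cannot be isotoped off $Z$. We use three properties of the projection distance $d_Z$ between curves that cut $Z$ \cite{MM1,MM2}. It is natural under homeomorphisms and satisfies the triangle inequality. It is bounded in terms of the intersection number. Finally, $d_Z(x,f^ky)\to\infty$ if $f$ is a pseudo-Anosov map of $Z$, or if $Z$ is an annulus and $f$ is the Dehn twist about its core.

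For a homeomorphism $f$ of $S$, we write $f(V)$ for the handlebody whose disk boundaries are the images of those of $V$.

\begin{lem}\label{lem:star}
Suppose that $\mu\in\D_V$ bounds a non-separating disk which cuts $V$ into a handlebody $V'$ with $\partial V'-\gamma$ incompressible. Then every curve of $\D_V$ misses $\mu$.
\end{lem}

\begin{proof}
Suppose that $a\in\D_V$ meets $\mu$ minimally and non-trivially. The disk bounded by $\mu$ leaves two scars on $\partial V'$. An outermost arc in the disk bounded by $a$ gives a subarc of $a$ with both ends on one scar. By incompressibility it cuts off a disk in $\partial V'-\gamma$, and by minimality this disk contains the second scar. Every subarc of $a$ leaving the second scar then ends on the first. So $a$ has more endpoints on the first scar than on the second, which is absurd.
\end{proof}

\subsection*{Genus at least three}
Let $\Sigma$ be a disk with $g-1$ half-twisted bands, forming a non-orientable surface with $g-1$ crosscaps and one boundary component. Let $V'$ be the orientable $I$-bundle over $\Sigma$, and let $\gamma=\partial\Sigma$. Then $\partial V'-\gamma$ is connected and incompressible. Let $D$ be the vertical disk over the cocore of one band. Its arcs are two seams $\beta_1,\beta_2$. They do not separate $\partial V'-\gamma$, since $\Sigma$ cut along the cocore is still non-orientable.

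Let $V$ be the boundary connected sum of $V'$ and a solid torus with meridian $\mu$, formed away from $\gamma\cup\partial D$. By Lemma \ref{lem:star}, every curve of $\D_V$ misses $\mu$. No disk of $V$ meets $\gamma$ once, because $\gamma$ is zero in $H_1(V;\mathbb Z/2)$.

The circle $B_1=\beta_1\cup\beta_2$ is non-separating in $\hF$. Join $\beta_1$ to $\beta_2$ by an arc in $F$ which meets $B_1$ only at its ends, and from opposite sides. An orientation of $\partial D$ directs both seams from $p$ to $q$, so this arc meets $\partial D$ twice from the same side. Attaching a band to $D$ along it gives an annulus $A\subset V$. The oriented boundary of $A$ crosses $\gamma$ twice in the same direction. Its two arcs form a circle $B_0\subset\hF$ which crosses $B_1$ exactly at $p$ and $q$, with equal signs.

Let $Z_i$ be the complement of a regular neighborhood $N(B_i)$ in $\hF$. It is connected, of genus $g-2\geq1$.

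\begin{fact}\label{fact:cut}
Every curve of $F$ cuts $Z_0$ or $Z_1$. Every curve of $\D_V$ cuts $Z_1$.
\end{fact}

\begin{proof}
A curve in $N(B_i)$ is isotopic to $B_i$ in $\hF$, or is $\pi(\omega)$ for a seam $\omega\subset N(B_i)$. The circles $B_0$ and $B_1$ are essential and not isotopic. If a seam were isotopic into both neighborhoods, two lifts of $B_0$ and $B_1$ to the universal cover of $\hF$ would meet twice. This is impossible, as the circles are in minimal position. The second statement holds because $N(B_1)\cap F$ is $\pi_1$-injective in $\partial V'-\gamma$, hence in $V$.
\end{proof}

Let $f$ be a pseudo-Anosov map of $Z_1$, extended by the identity, and let $z$ be a component of $\partial Z_0$. Suppose that a curve $x$ does not cut $Z_0$ and misses some $a\in\D_{f^j(V)}$. Then $z,x,a,f^j\mu$ is a path all of whose vertices cut $Z_1$. This is impossible for large $j$. Replace $V$ and $\mu$ by $f^j(V)$ and $f^j\mu$ for such a $j$. Since $f$ fixes $\partial D$, the curves $\partial A$ still bound an annulus $A$, and now \emph{every near curve cuts $Z_0$}.

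Let $h$ be a pseudo-Anosov map of $Z_0$, extended by the identity. Put $W=h^k(V)$ and $M=V\cup_SW$. Every near curve for $W$ also cuts $Z_0$.

\begin{fact}\label{fact:ex3}
For large $k$, the splitting has distance two, $d_\gamma\geq4$, and $M$ contains a non-separating incompressible torus.
\end{fact}

\begin{proof}
Suppose that $x$ is near for $V$, that $x'$ is near for $W$, and that they meet at most four times. Then there is a sequence $\mu,a,x,x',a',h^k\mu$ of curves cutting $Z_0$ in which consecutive terms meet at most four times. For large $k$ this is impossible. In particular $d_\gamma\geq4$.

All small disks miss $\gamma$. So by Lemma \ref{lem:disk}(1), $\pi(\partial E)$ contains a near curve for every essential disk $E$ on either side. Disjoint disks on opposite sides would therefore give a pair $x,x'$ as above. Hence the splitting has distance two, and $M$ is irreducible \cite{Ha}.

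Since $h$ fixes $\partial A$, the double of $A$ is a torus in $M$. It has algebraic intersection $\pm2$ with $\gamma$. So it is non-separating, and hence incompressible.
\end{proof}

\subsection*{Genus two}
Let $\hF=\mathbb R^2/\mathbb Z^2$, with $p=(0,0)$ and $q=(\frac12,0)$. Let $\beta,\beta'$ be the two horizontal seams, and form $S$ so that they close up to one curve $c$. Consider the curves
\[\sigma=\{y=\tfrac12\},\qquad u=\{x=-\tfrac14\},\qquad v=\{x=\tfrac14\}.\]
For $m\geq1$, let $\alpha_\pm$ be the straight seams from $p$ to $\pm(m+\frac12,1)$, and let $\mu$ be the straight closed curve through $(\frac14,0)$ parallel to them. Increasing $m$ by one changes $\mu$ by a Dehn twist about $\sigma$. The complement of $\mu\cup\sigma$ consists of two once-punctured parallelograms. So no curve of $F$ misses both $\mu$ and $\sigma$.

The seams $\beta,\alpha_+,\beta',\alpha_-$ bound a parallelogram. A band across it turns $c$ into two curves $c_\pm$, whose only arcs are $\alpha_\pm$. The non-separating curves $c,c_+,c_-$ bound a pair of pants. Let $V_0$ be the handlebody in which they bound disks. Then $\mu$ bounds a disk too, and this disk cuts $V_0$ into a solid torus with longitude $\gamma$. By Lemma \ref{lem:star}, every curve of $\D_{V_0}$ misses $\mu$. All of them except $\mu$ separate $F$, since otherwise $\gamma$ would bound a disk.

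Recall that in a twice-punctured torus, disjoint separating curves are isotopic, and disjoint non-separating curves have the same slope in $\hF$. Fix $m$ so large that every path of length at most four from $\mu$ to $u$ or $v$ has a vertex missing $\sigma$.

\begin{fact}\label{fact:sep}
If $x$ misses $u$ or $v$ and $d(x,\D_{V_0})\leq2$, then $x$ separates $F$ and $d(x,\D_{V_0})=2$.
\end{fact}

\begin{proof}
Note first that a separating near curve misses $\mu$: it misses a curve of $\D_{V_0}$, which is either $\mu$ or the curve itself.

Take a path $\mu,a,y,x,w$ with $a\in\D_{V_0}$ and $w\in\{u,v\}$, allowing repetitions. None of $\mu,a,w$ misses $\sigma$, so $x$ or $y$ does. If $y$ does, then it is non-separating by the first remark. In both cases $x$ misses a curve with the slope of $\sigma$. It also misses $w$, so it is separating. If $x$ were near, then $\mu,x,w$ would be a path with no vertex missing $\sigma$.
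\end{proof}

Let $\tau_u,\tau_v$ be the Dehn twists about $u,v$. Put $V=\tau_u^k(V_0)$, $W=\tau_v^k(V_0)$ and $M=V\cup_SW$. The twists fix $u$ and $v$, so Fact \ref{fact:sep} holds for $V$ and $W$.

\begin{fact}\label{fact:ex2}
For large $k$, the splitting has distance two, $d_\gamma\geq6$, and $M$ is the union of two Seifert manifolds along an incompressible torus.
\end{fact}

\begin{proof}
Some curve crosses $u$ and is fixed by $\tau_v$. So the distance between $\tau_u^k\mu$ and $\tau_v^k\mu$ in the annulus about $u$ tends to infinity, and likewise for $v$. Thus for large $k$, any path of length at most five from $\D_V$ to $\D_W$ has a vertex missing $u$ and a vertex missing $v$. Every vertex is within two steps of an end. By Fact \ref{fact:sep}, these two vertices are separating and at least two steps from both ends. So they are equal or adjacent, and hence equal. But no separating curve misses both $u$ and $v$. Therefore $d_\gamma\geq6$.

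Each of $u,v$ crosses $c$ once, with opposite signs if both are oriented upwards. The boundary curves of $N(u\cup c\cup v)$ are homologous to $\pm(u+v)$, and so have algebraic intersection $\pm(2m+1)$ with $c_+$. Hence they are essential, and they bound an annulus in $S$. Let $z$ be its core. The curve $\partial N(c\cup u)$ bounds a disk cutting $V$ into two solid tori. The curve $c$ winds $k$ times around one, and $z$ winds $2m+1$ times around the other. The same holds in $W$, with $\partial N(c\cup v)$.

So two copies of $c$ bound an annulus on each side which cuts off a solid torus. These two solid tori form a Seifert manifold $Q_c$ over the disk with two exceptional fibers. In the same way $z$ gives a Seifert manifold $Q_z$ disjoint from $Q_c$. The rest of $M$ is the union of two exteriors of trivial two-string tangles along the four-holed sphere $S-N(c\cup z)$. The disks separating the strings are bounded by $\partial N(c\cup u)$ and $\partial N(c\cup v)$, which meet essentially in four points. Hence this union is the exterior $T^2\times I$ of the Hopf link.

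Thus $M$ is the union of $Q_c$ and $Q_z$ along an incompressible torus. In particular $M$ is not a connected sum of manifolds of genus at most one, so the splitting is irreducible. An irreducible genus two splitting has distance at least two \cite{Tho}.
\end{proof}

\section{Essential annuli in a handlebody}\label{sec4}

Let $V$ be as in Section \ref{sec2}. Call an essential annulus $A\subset V$ \emph{taut} if no subarc of $\gamma$ with ends on $\partial A$ is homotopic in $V$, relative to its ends, into $A$. Every path in a surface obtained from $A$ by boundary compressions along arcs in $F$, with ends on $\gamma$, is homotopic into $A$. So neither a taut annulus nor any such surface has an inessential arc in $F$.

\begin{pro}\label{pro:majority}
Let $g\geq3$, and let $A$ be a taut annulus with no boundary component isotopic to $\gamma$. Suppose that $\partial A$ carries no near curve. Then
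\[\sum_\delta\rho(\delta)<\tfrac12\,|\partial A\cap\gamma|,\]
where the sum is over the arcs of $A$.
\end{pro}

\begin{proof}
Put $n=|\partial A\cap\gamma|$. If $\partial A$ misses a small disk, then by Lemma \ref{lem:rho}(1) it has no component in $F$, and the sum is zero. So assume that it misses no small disk.

Put $A_0=A$. As long as $\partial A_{t-1}$ misses no small disk, let $A_t$ be obtained from $A_{t-1}$ by Lemma \ref{lem:compress}. Call an arc of $A_t$ \emph{old} if it is an unchanged arc of $A$, and \emph{new} otherwise.

\begin{clm}
For $t\geq1$, $A_t$ consists of $t$ disks, each with exactly two new arcs. Each compression replaces two old arcs $\delta_1,\delta_2$ by two new arcs $\ep,\ep'$.
\end{clm}

\begin{proof}
Each disk produced has at least two arcs. It must have at least two new arcs, since otherwise the old arcs carry a near curve by Lemma \ref{lem:disk}(3). The disk produced by the first compression has two new arcs only if the compression is along a spanning arc which joins two arcs of $A$. A later compression splits a disk with two new arcs into two disks. These have four new arcs in all only if the compression joins two old arcs.
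\end{proof}

The process therefore stops at some $A_r$, with $r\geq1$, which is disjoint from a small disk $\Delta$. If $\Delta$ meets $\gamma$, we use $\alpha$, $H$ and the order on $\gamma$ as in Section \ref{sec2}. Let $w=n-2r$ be the number of old arcs of $A_r$. These arcs have $\rho=0$.

For each compression, disjoint copies of $\delta_1,\ep,\delta_2,\ep'$ bound a \emph{square} in $F$ with corners at the punctures. The arcs $\ep,\ep'$ belong to $A_r$, so they miss $\Delta$. If two opposite sides of the square are parallel, then the square and the strip between these sides form an annulus region of the other two sides.

\begin{clm}
If $\Delta$ meets $\gamma$ and some disk of $A_r$ is inessential in $H$, then all arcs of $A$ have $\rho=0$.
\end{clm}

\begin{proof}
That disk is not parallel to $\Delta$. So its boundary bounds a one-holed torus $U\subset S$ containing $\partial\Delta$. Taking $U$ innermost, we may assume that $\partial A_r$ is disjoint from its interior. We recover $\partial A_{r-1}$ from $\partial A_r$ by attaching a band. This band meets $\partial\Delta$, so it lies in $U$ and joins $\partial U$ to itself. Hence $r=1$, and $\partial A$ consists of two parallel curves.

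If $\delta_1$ and $\delta_2$ are not parallel, each is parallel to an old arc of $A_1$, and we are done. If they are parallel, they lie in an annulus region of $\ep\cup\ep'$. Since $5-2g<0$, the arcs $\ep,\ep',\alpha$ have a region with $\chi<0$. It is outside that annulus, so it contains a curve missing $\alpha$, $\delta_1$ and $\delta_2$. This curve is near.
\end{proof}

From now on we assume that, if $\Delta$ meets $\gamma$, all disks of $A_r$ are essential in $H$. Let $\nu$ be the number of new arcs of $A_r$ that are not free.

\begin{clm}\label{clm:w}
(1) If $w=0$, then every disk of $A_r$ has two arcs and misses a curve of $\D_V$. In particular $\nu=0$.

(2) If $w>0$, then $\nu<w$ and $\Delta$ meets $\gamma$. The old arcs of $A_r$ are parallel to one seam $\beta$, and no new arc is. For a suitable orientation of $\gamma$, they occupy the lowest $w$ positions at $p$ and the highest $w$ positions at $q$.
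\end{clm}

\begin{proof}
(1) Each disk $D$ of $A_r$ has only its two new arcs, so we may assume that $\Delta$ meets $\gamma$. The two arcs are short, and they are homotopic across $D$. So Lemma \ref{lem:factor} applies to $\gamma\cup\partial D$.

(2) The old arcs of $A_r$ miss $\Delta$ and carry no near curve. So none is free, and $\Delta$ meets $\gamma$. They include neither a loop nor two non-parallel seams, since a pushoff or a cycle would miss $\alpha$. Thus they are parallel to one seam $\beta$, which is not free and so not parallel to $\alpha$.

Let $x_1<\dots<x_n$ be the points of $\partial A\cap\gamma$, and let $w'\geq w$ be the number of arcs of $A_r$ parallel to $\beta$. These arcs run from $x_i$ at $p$ to $x_{i+s}$ at $q$, for a fixed $s$ and $w'$ consecutive values of $i$. Orient $\gamma$ so that $s\geq0$. After a small push, $\ell_\beta$ crosses $A_r$ exactly $s$ times. By \eqref{free} it crosses each of the $r$ disks at least twice. So $s\geq2r$, and
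\[w+2r\leq w'+s\leq n=w+2r .\]
Hence $w'=w$, and $i$ runs over $1,\dots,w$.

Finally, consider a disk of $A_r$ with $m$ arcs, of which $m-2$ are old. Its short arcs are free, and so they are new. If $m=2$ or $3$, it has two short arcs. If $m=4$, it has at least one, namely an arc ending at the second lowest of its points. So the number of its new arcs that are not free is $0$ for $m\leq3$, at most $1$ for $m=4$, and at most $2$ for $m\geq5$. For $m\geq3$ this is less than $m-2$. Summing over the disks gives $\nu<w$.
\end{proof}

\begin{clm}\label{clm:square}
Suppose that a compression replaces $\delta_1,\delta_2$ by $\ep,\ep'$, and that exactly $j$ of the arcs $\ep,\ep'$ are not free. Then $\rho(\delta_1)+\rho(\delta_2)\leq1+j/2$.
\end{clm}

\begin{proof}
We may assume that $j\leq1$. There are five possibilities for the corners of the square.

\emph{Case 1: $\ep,\ep'$ are seams and $\delta_1,\delta_2$ are loops.} By Lemma \ref{lem:rho}(3) the sum is at most $1$.

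\emph{Case 2: $\ep,\ep'$ are loops at different punctures.} Then $\delta_1,\delta_2$ are seams, and the sum is $0$ by Lemma \ref{lem:rho}(2).

\emph{Case 3: one of $\ep,\ep'$ is a loop and the other is a seam.} Then the same is true of $\delta_1,\delta_2$. If the new loop is free, the sum is at most $1$ by Lemma \ref{lem:rho}(2). Otherwise $j=1$ and the new seam is free, so the sum is at most $\frac32$ by Lemma \ref{lem:rho}(3).

\emph{Case 4: all four arcs are loops at one puncture, say $p$.} If $\ep$ and $\ep'$ were parallel, $Y(\delta_1,\delta_2)$ would contain both pushoffs of $\ep$, and one of these is near. So they are not parallel.

Slit a small disk about $p$ along a radius disjoint from the four arcs, using the end of $\alpha$ if $\Delta$ meets $\gamma$. Join the ends of $\delta_i$ by a chord in the slit disk, to get a pushoff $x$ of $\delta_i$. If one of $\ep,\ep'$ has both ends on one side of the chord, then one of its pushoffs misses $x$ and $\Delta$. Otherwise join $\ep$ to $\ep'$ on each side of the chord. This gives a simple closed curve missing $x$ and $\Delta$. It is essential in $\hF$, since otherwise $\ep$ and $\ep'$ would be parallel or have a once-punctured disk as a region. In both cases $x$ misses a near curve. So $\rho(\delta_i)\leq\frac12$ for $i=1,2$.

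\emph{Case 5: all four arcs are seams.} Let $\ep$ run from position $e$ at $p$ to position $f$ at $q$, and let $\ep'$ run from $e'$ to $f'$. Then $\delta_1$ runs from $e$ to $f'$, and $\delta_2$ from $e'$ to $f$. In the boundary of the square, the four ends of $\delta_1,\delta_2$ are displaced from these positions in one and the same direction along $\gamma$. Reversing $\gamma$ and exchanging $p$ with $q$ preserves Claim \ref{clm:w}. So we may assume that they are displaced downwards, and that $e<e'$. It suffices to find a near curve missing $\delta_1$ or $\delta_2$.

Suppose that $w>0$. By Claim \ref{clm:w}(2), the cycle of $\beta$ and $\ep$ that misses $\alpha$ passes $p$ along positions at most $e$, and passes $q$ along positions at least $f$. So it misses $\delta_2$.

Suppose that $w=0$. The seams $\ep,\ep'$ are not parallel, because the square lies on the lower side of both. If $\Delta$ misses $\gamma$, all their cycles are near, and one of them misses $\delta_1$. Otherwise let $y_0$ be the cycle missing $\alpha$. It passes $p$ along $[e,e']$, and passes $q$ between $f$ and $f'$. If $f'<f$, it misses $\delta_1$.

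If $f<f'$, let $D$ be the disk of $A_r$ containing $\ep$. It meets $\gamma$ only in $e$ and $f$, and it does not contain $\ep'$. Push $\ep$ upwards off $D$. Then $y_0$ crosses $D$ only at $f$, if $e<f<e'$, or at $e$, if $f<e<f'$. These cannot both happen, so $y_0$ is separable in $H$. The cycle $y$ missing $\delta_1$ differs from $y_0$ by passing $q$ on the other side, so it is conjugate to $y_0\gamma^{\pm1}$ in $\pi_1(V)$. By Lemma \ref{lem:factor}, applied to $\gamma\cup y$, the curve $y$ is near.
\end{proof}

If $w>0$, Claims \ref{clm:w} and \ref{clm:square} give
\[\sum_\delta\rho(\delta)\leq r+\frac\nu2<r+\frac w2=\frac n2 .\]
If $w=0$, the two arcs removed by the last compression miss $A_r$. They have $\rho=0$ by Claim \ref{clm:w}(1) and Lemma \ref{lem:rho}(4). So the sum is at most $r-1<n/2$.
\end{proof}

We turn to genus two. There a loop at $p$ and a disjoint loop at $q$ cut $\hF$ into two annuli, whose cores are the pushoffs of both loops. Hence \emph{all loops of a balanced family have the same two pushoffs}.

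\begin{lem}\label{lem:g2}
Let $g=2$, and let $A\subset V$ be an essential annulus with tight boundary, no component of which is isotopic to $\gamma$. Then either $d(\pi(\partial A),\D_V)\leq2$, or $A$ has a loop both of whose pushoffs are within distance $3$ of $\D_V$.
\end{lem}

\begin{proof}
We may assume that $\partial A$ misses no small disk. Lemma \ref{lem:compress} gives an essential disk missing $A$, with at most two newly formed arcs. Mark them and tighten. By Lemma \ref{lem:disk}(2), or directly if this disk has only two arcs, some arc $\delta$ of $A$ misses an essential disk $D$ with at most two arcs. By Lemma \ref{lem:rho}(1) we may assume that $D$ has two arcs. Then $D$ misses a small disk $\Delta$, by Lemma \ref{lem:compress}. By Lemma \ref{lem:rho}(4) we may assume that $\Delta$ has a seam $\alpha$.

Suppose that the arcs of $D$ are loops. They cut $\hF$ into two annuli, and the core $y$ of the one not containing $\alpha$ is near. If $\delta$ is a seam, it misses $\alpha$ or $y$. If $\delta$ is a loop, then $y\in\pi(\delta)$. So the first alternative holds. It also holds if the arcs of $D$ are parallel seams $\beta$, since then $\pi(\beta)\in\D_V$.

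Suppose that the arcs of $D$ are non-parallel seams $\beta,\beta'$. Their only region is an annulus. Let $y,y'$ be the two cycles which pass $p$ and $q$ on opposite sides. The seam $\alpha$ is parallel to neither $\beta$ nor $\beta'$, since an adjacent parallel seam would close up as $\alpha$ does. So $\alpha$ crosses the annulus and misses one of $y,y'$. The band sum of $\Delta$ and $D$ along a subarc of $\gamma$ is a disk missing $D$ which meets $\gamma$ once, in the other component of $\gamma-\partial D$. Its seam misses the other one of $y,y'$. So both are near.

Now either $\delta$ is parallel to $\beta$ or $\beta'$, or it misses $y$ or $y'$, or it is a loop crossing the annulus. In the first two cases $\rho(\delta)=0$. In the third, each pushoff of $\delta$ misses $\pi(\beta)$ or $\pi(\beta')$, and these are within distance $2$ of $\D_V$.
\end{proof}

\begin{pro}\label{pro:g2}
Let $\gamma$ be admissible for a genus two splitting $V\cup_SW$. Let $A\subset V$ and $A'\subset W$ be essential annuli. Suppose that

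(1) every component of $\partial A$ and of $\partial A'$ misses an essential disk on each side of $S$, and is not isotopic to $\gamma$;

(2) $\partial A$ and $\partial A'$ miss each other, or both miss one separating curve which crosses $\gamma$ essentially.

\noindent Then $d_\gamma\leq6$.
\end{pro}

\begin{proof}
Suppose that $d(\pi(c),\D_V)\leq2$ for a component $c$ of $\partial A$. Let $E\subset W$ be an essential disk missing $c$. Lemma \ref{lem:arcs}(1) for $c\cup\partial E$ and Corollary \ref{cor:disk} give $d_\gamma\leq2+2+2$. The same argument applies to $A'$.

So we may assume that both annuli satisfy the second alternative of Lemma \ref{lem:g2}. A separating curve that crosses $\gamma$ has loops. So by (2), the loops of $A$ and $A'$ have the same pushoffs, and $d_\gamma\leq3+3$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Assume \eqref{hyp}.

\begin{clm}\label{clm:si}
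The splitting has distance two, and $M$ is irreducible.
\end{clm}

\begin{proof}
The distance is at most two because $\gamma$ is admissible. Suppose that $D\subset V$ and $E\subset W$ are disjoint essential disks, and make $\partial D\cup\partial E$ tight. Corollary \ref{cor:disk} and Lemma \ref{lem:arcs} give $d_\gamma\leq1+2+1$ if $g\geq3$, and $d_\gamma\leq2+2+2$ if $g=2$. This contradicts \eqref{hyp}. Irreducibility follows from \cite{Ha}.
\end{proof}

\begin{clm}\label{clm:seifert}
$M$ is not a Seifert manifold over $S^2$ with at most three exceptional fibers.
\end{clm}

\begin{proof}
Suppose that it is. Splittings of genus at least two of $S^3$ and of lens spaces are reducible \cite{Wa,BO}, so there are three exceptional fibers. By Moriah and Schultens \cite{MoS}, an irreducible splitting of an orientable Seifert manifold with orientable base is vertical or horizontal.

Suppose that the splitting is vertical. Then $g=2$, and one handlebody, say $V$, is a regular neighborhood of two exceptional fibers and an arc joining them which projects to an embedded arc in the base. Let $c_1,c_2\subset S$ be regular fibers on the boundaries of the two fibered solid tori. Each $c_i$ is cabled in $V$. It is also cabled in $W$, by the saturated annulus over an arc enclosing the third cone point. The $c_i$ are not isotopic in $S$, so one of them is not isotopic to $\gamma$. Every essential annulus in a handlebody misses an essential disk. So Proposition \ref{pro:g2} gives $d_\gamma\leq6$, a contradiction.

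Suppose that the splitting is horizontal. Then a curve $B$ separates $S$ into $\Sigma_0$ and $\Sigma_1$, and each of $V,W$ is a product between $\Sigma_0$ and $\Sigma_1$, pinched along $B$. Put $B$ and $\gamma$ in minimal position.

Assume first that they are disjoint, say $\gamma\subset\Sigma_0$. An essential arc of $\Sigma_0$ disjoint from $\gamma$ gives vertical disks $D\subset V$ and $E\subset W$. Each meets $\Sigma_1$ in one arc, so it misses a non-separating curve of $\Sigma_1$. Thus $\partial D$ and $\partial E$ are within distance two of $B$, and $d_\gamma\leq4$.

So $B$ crosses $\gamma$. If $g=2$, Proposition \ref{pro:g2} applies to the vertical annuli over a non-separating curve of $\Sigma_0$. Let $g\geq3$. We show that some disjoint arcs lying in $\Sigma_1$ carry a near curve for $V$.

Take a vertical disk $D\subset V$ with $\partial D=a_0\cup a_1$, where $a_i\subset\Sigma_i$, and $a_0$ is disjoint from $\gamma$ and parallel to a component of $\gamma\cap\Sigma_0$. Among all such curves choose $\partial D$ to meet $\gamma$ in the fewest points. Then $\partial D$ is tight. Indeed, the side in $\partial D$ of a bigon with $\gamma$ either lies in $a_1$ or contains $a_0$. In both cases, pushing across the bigon gives a curve of the same form.

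If $D$ has at least two arcs, mark the one containing $a_0$ and apply Lemma \ref{lem:disk}(3). If $D$ is small, slide $a_0$ onto the nearest parallel arc of $\gamma$. Then $a_1$ becomes a union of at most two paths in $\Sigma_1$ with ends on $\gamma$. The curve $\pi(\partial D)\in\D_V$ lies in a regular neighborhood of these paths in $\hF$, so the essential ones carry it.

In the same way, some disjoint arcs lying in $\Sigma_0$ carry a near curve for $W$. Together with the arcs of $B$, which include loops at both punctures, these two sets form a balanced family. By Lemma \ref{lem:arcs}(2), $d_\gamma\leq4$, a contradiction.
\end{proof}

An incompressible torus can be made to meet a strongly irreducible Heegaard surface in essential curves \cite{Ko}. We need to do this while controlling its intersection with $\gamma$, and we use the labelling method of \cite{RS}.

\begin{clm}\label{clm:taut}
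Every incompressible torus $T\subset M$ can be isotoped so that $T\cap V$ and $T\cap W$ consist of taut essential annuli.
\end{clm}

\begin{proof}
Isotope $T$ to meet $\gamma$ transversely in as few points as possible. By isotopies fixed near $\gamma$, we can move $T$ to a torus $T_0$ disjoint from a curve of $\D_V$, and to a torus $T_1$ disjoint from a curve of $\D_W$. Join them by a generic isotopy $T_s$ fixed near $\gamma$.

Give a transverse position the label $V$ if a curve of $T_s\cap S$ bounds an essential disk in $V$, and define the label $W$ likewise. The curves just before a tangency miss those just after it. So by Claim \ref{clm:si}, different labels cannot occur at the same or at adjacent positions. Also $T_0$ is not labelled $W$, and $T_1$ is not labelled $V$. Hence some position has no label. Call it $T$.

Remove the curves of $T\cap S$ that bound disks in $F$, by the usual innermost disk isotopies. This only deletes curves. By minimality, $T\cap S$ now forms no bigon with $\gamma$, so it is a tight multicurve. Its curves are essential in $T$, because $T$ has no label. Pushing boundary-parallel annuli across $S$ again only deletes curves. A handlebody contains no incompressible torus, so $T\cap V$ and $T\cap W$ are now non-empty unions of essential annuli.

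Suppose that a subarc of $\gamma$ is homotopic in $V$, relative to its ends, into a component $A$ of $T\cap V$. Choose a shortest such subarc $b$, over all components. The lifts of the annuli separate the universal cover of $V$, with a tree as dual graph. Hence the interior of $b$ is disjoint from $T$, and $b$ is homotopic into a copy $A^*$ of $A$ within a component $V^*$ of $V$ cut along $T$.

If $b$ joins the two components of $\partial A^*$, then $b$ and an embedded arc of $A^*$ bound a disk in $V^*$, by Dehn's lemma. Otherwise a neighborhood of $A^*\cup b$ in $\partial V^*$ is a pair of pants which is not $\pi_1$-injective. By the loop theorem one of its boundary curves bounds a disk, and this curve is not the core of $A^*$. So again $b$ and an arc of $A^*$ bound a disk in $V^*$. Pushing $T$ across this disk reduces $|T\cap\gamma|$, a contradiction. The same argument applies to $W$.
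\end{proof}

\begin{clm}\label{clm:gamma}
In this position, every component of $T\cap S$ is isotopic to $\gamma$.
\end{clm}

\begin{proof}
Put $n=|T\cap\gamma|$. Suppose that $n=0$. By Lemma \ref{lem:compress}, each annulus misses a small disk on its own side. A component of $T\cap S$ not isotopic to $\gamma$ would then be near for both $V$ and $W$, giving $d_\gamma\leq2$.

Suppose that $n>0$. Then no component is isotopic to $\gamma$. If $g=2$, Proposition \ref{pro:g2} gives $d_\gamma\leq6$, a contradiction. Let $g\geq3$. A boundary compression of $T\cap W$ gives an essential disk $E\subset W$ missing $T\cap S$. By Corollary \ref{cor:disk}, $\partial E$ carries a near curve for $W$. If $T\cap S$ carried a near curve for $V$, Lemma \ref{lem:arcs}(2) would give $d_\gamma\leq4$. So it carries none, and by symmetry it carries none for $W$.

Thus Proposition \ref{pro:majority} applies to all the annuli on both sides. Summing over the $n$ arcs of $T\cap S$, we get
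\[\sum_\delta\bigl(\rho_V(\delta)+\rho_W(\delta)\bigr)<n .\]
So some arc has $\rho_V(\delta)+\rho_W(\delta)<1$. Then some curve of $\pi(\delta)$ is within distance two of both $\D_V$ and $\D_W$. Hence $d_\gamma\leq4$, a contradiction.
\end{proof}

Let $A\subset V$ be any essential annulus bounded by two copies of $\gamma$. It cuts $V$ into a solid torus $J_V$ and a genus $g$ handlebody $V_1$. The curve $\gamma$ winds at least twice around $J_V$, so it is a proper power in $\pi_1(V)$. A boundary compressing disk for $A$ cannot lie in $J_V$. So it lies in $V_1$, where it meets the core of $A$ once. Hence the core of $A$ is primitive in $\pi_1(V_1)$, and the core of $J_V$ is primitive in $\pi_1(V)$.

If $\gamma$ is cabled on both sides, we choose the two annuli with the same boundary. Then $Q=J_V\cup J_W$ is a Seifert manifold over the disk with two exceptional fibers. We call any such $Q$ \emph{standard}.

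\begin{clm}\label{clm:standard}
Every incompressible torus is isotopic to the boundary of a standard Seifert manifold.
\end{clm}

\begin{proof}
We argue as in \cite{QZ}. Put $T$ in the position of Claim \ref{clm:gamma}. Each annulus of $T\cap V$ cuts off a solid torus. No two of these are disjoint, since $\gamma$ is primitive in the complement of each. So they are nested, and the outermost annulus joins the two extreme curves of the parallel family $T\cap S$. The same holds in $W$. These two annuli form a closed surface, which must be all of $T$.
\end{proof}

By Geometrization, a closed orientable irreducible 3-manifold with no incompressible torus is hyperbolic, or is Seifert over $S^2$ with at most three exceptional fibers. So the claims give the following.

\begin{fact}\label{fact:hyp}
If \eqref{hyp} holds and $M$ is not hyperbolic, then $M$ contains an incompressible torus and $\gamma$ is cabled in both $V$ and $W$.
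\end{fact}

Let $Q$ be standard, and let $M_1=V_1\cup_FW_1$ be its complement. Identify the two annuli that make up $\partial M_1$. This gives a closed manifold $M'$ with a genus $g$ splitting $V_1\cup W_1$, and $M_1$ is the exterior of the core $\gamma'$ of the identified annuli. Since $V_1$ and $W_1$ are $\pi_1$-injective in $V$ and $W$, the curve $\gamma'$ is admissible and has the same disk sets as $\gamma$. Thus $d_{\gamma'}=d_\gamma$. Being primitive, $\gamma'$ is not cabled. So $M'$ is hyperbolic by Fact \ref{fact:hyp}. In particular, $M_1$ has a hyperbolic Dehn filling and is not Seifert.

\begin{proof}[Proof of Theorem \ref{thm1}]
The distance is two by Claim \ref{clm:si}. Suppose that $M$ is not hyperbolic. By Fact \ref{fact:hyp} and Claim \ref{clm:standard}, there is a standard $Q$ with incompressible boundary $T$.

Suppose that $M_1$ contains an incompressible torus $T'$ not parallel to $T$. It bounds a manifold $Q'$ isotopic to a standard one. Every incompressible torus in $Q'$ is boundary-parallel, so $T\not\subset Q'$, and hence $Q'\subset M_1$. The core of $J_V$ and the corresponding exceptional fiber of $Q'$ both represent the maximal root of $\gamma$ in the free group $\pi_1(V)$. So an exceptional fiber of $Q$ is homotopic into $M_1$, and therefore it is conjugate in $\pi_1(Q)$ into $\pi_1(T)$. This is impossible: modulo the center of $\pi_1(Q)$, that fiber has finite order greater than one, while $\pi_1(T)$ has infinite cyclic image.

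So $M_1$ is irreducible, has incompressible boundary, contains no essential torus and is not Seifert. By Thurston's theorem \cite{Thu} it is hyperbolic. Thus $T$ is the JSJ torus of $M$. Every incompressible torus is then isotopic into $Q$, and hence to $T$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
An almost hyperbolic manifold has a hyperbolic JSJ piece, and all its incompressible tori separate. So the manifolds of Facts \ref{fact:ex3} and \ref{fact:ex2} are not almost hyperbolic. Their splittings have distance two, with $d_\gamma\geq4$ and $d_\gamma\geq6$ respectively. Equality holds by Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
One direction is Fact \ref{fact:hyp}. Conversely, suppose that $\gamma$ is cabled on both sides, and form $Q$, $M_1$ and $M'$ as in Section \ref{sec5}. The torus $\partial Q$ is incompressible in $Q$.

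Since $\gamma'$ meets a disk of $V_1$ once, it is isotopic to a core of $V_1$. Drilling out this core turns the splitting of $M'$ into a Heegaard splitting of $M_1$. This splitting is strongly irreducible, by Claim \ref{clm:si} for $M'$. By Casson and Gordon \cite{CG}, $\partial M_1$ is therefore incompressible in $M_1$. So $\partial Q$ is incompressible in $M$, and $M$ is not hyperbolic.
\end{proof}

\end{document}
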